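\documentclass[letterpaper]{jpconf}
\usepackage{amsmath}
\usepackage{cite}
\newcommand{\V}{{\cal V}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Analytic upper bounds on the energy of strongly interacting Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of the unitary Fermi gas is known accurately from simulations, but the best analytic upper bound on the Bertsch parameter has remained the BCS value $0.5906$. We prove that $\xi\le0.456$ in the thermodynamic and zero-range limits. The bound holds for every mass ratio, including that of the Li--K mixture. The trial state adds a finite density of four-quasiparticle correlations to the BCS state, and its energy is bounded with operator inequalities, without expansions or sampling. We also show that BCS theory overestimates the grand potential at every scattering length, and we recover the Hartree shift at weak coupling.
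\end{abstract}

\section{Introduction}

Two-component Fermi gases near a Feshbach resonance interpolate between a BCS superfluid and a Bose condensate of molecules~\cite{Giorgini}. At the unitary point the scattering length $a$ is infinite and the range of the force is negligible, so the Fermi momentum $k_F$ is the only scale. The energy per particle is then $\xi E_{FG}$, where $E_{FG}$ is the free-gas value and $\xi$ is the Bertsch parameter.

Quantitative theory for $\xi$ relies mostly on Quantum Monte Carlo. Gandolfi~\cite{Gandolfi} reports the auxiliary-field result $0.372(5)$~\cite{Carlson11} and the fixed-node result $0.389(1)$~\cite{Forbes} for equal masses, and the fixed-node result $0.3726(6)$ for the Li--K mixture. A later lattice calculation gave $0.367(7)$~\cite{Jensen}, close to experiment~\cite{Ku}, and neural-network wave functions have lowered the variational energies of finite systems~\cite{Lou,Kim}. These calculations sample a limited number of particles at finite range and require extrapolation. Diagrammatic schemes and the $\epsilon$ expansion~\cite{Hu,Haussmann,Nishida} treat the infinite system, but their errors have no known sign.

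Much less has been proved. Goto~\cite{Goto} recently established stability and the thermodynamic limit for equal masses with point interactions, with estimates that amount to $0\le\xi\le1$. To our knowledge, the best analytic upper bound is still $\xi\le0.5906$, from the BCS wave function~\cite{Leggett,Engelbrecht}. The obstacle is that a better state needs a finite density of further correlations. Wick's theorem then no longer gives its energy, and at unitarity there is no small parameter to control a cluster expansion.

It is known which correlations matter. The Hartree energy of the BCS state vanishes at zero range, but it reappears when high-momentum pairs are eliminated in favour of an effective interaction~\cite{Urban}. Exponentials of four-fermion operators describe such pairs in coupled-cluster theory~\cite{Coester,Signoracci}, and Tan and Levin~\cite{TanLevin} proposed a state of this kind for the crossover. Unitary versions built on the Fermi sea have been controlled rigorously at low density~\cite{Falconi,GHNS1}.

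In this paper we bound the energy of such a state at arbitrary coupling. We show that every Pauli correction can be absorbed into the quasiparticle energies, and at unitarity we obtain
\begin{equation}
\xi\le0.456
\label{eq:main}
\end{equation}
for all mass ratios. This removes about 60\% of the difference between BCS theory and the accepted value. It remains above the Monte Carlo numbers, so the improvement is in what can be proved.

\section{The model and the variational method}

We set $\hbar=1$ and take the reduced mass to be $1/2$, so that $k^2/2m_\uparrow+k^2/2m_\downarrow=k^2$. In a periodic box of side $L$ we write $\V=L^3/2\pi^2$ and $\int_k=\V^{-1}\sum_k$. For large $L$ this becomes $\int d^3k/4\pi$, or $\int k^2dk$ for radial functions. We use the same letter for a momentum and its length. The unpolarized free gas has $N/\V=2k_F^3/3$ and $NE_{FG}/\V=k_F^5/5$.

The Hamiltonian is
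\begin{equation}
H=\sum_{k,\sigma}\frac{k^2}{2m_\sigma}c^\dagger_{k\sigma}c_{k\sigma}-\frac g\V\sum_PB_P^\dagger B_P,
\qquad
B_P=\sum_{k+k'=P}\theta_{kk'}\,c_{k'\downarrow}c_{k\uparrow},
\label{eq:H}
\end{equation}
with $\theta_{kk'}=\theta((k-k')/2K)$ and $\theta_k=\theta(k/K)$. The form factor $\theta$ is any smooth, radial, compactly supported function that is the Fourier transform of a probability density. An example is the normalized self-convolution of a bump function. In particular $|\theta|\le\theta(0)=1$. The coupling is fixed by
\begin{equation}
\frac1g=\int_0^\infty\theta(q/K)^2\,dq-\frac{\pi}{2a},
\end{equation}
and is positive for large $K$. The scattering length is $a$ and the range is of order $1/K$. For unequal masses the two-body amplitude depends on the total momentum, but this dependence disappears as $K\to\infty$.

Throughout, $o(1)$ denotes a quantity that vanishes when $L,K\to\infty$, in either order or together. The precise content of Eq.~(\ref{eq:main}) is the following. \emph{For $1/a=0$ and all sufficiently large $L$ and $K$, there is a state with $N_\uparrow=N_\downarrow$ and $\av H\le0.456\av NE_{FG}$, whose density lies between two positive constants independent of $L$ and $K$.} As in BCS theory, $k_F$ is defined by the mean density. We do not address the separate question of proving that different regularizations have the same limit. For mass ratios at which the zero-range gas collapses, the bound is true but uninformative.

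\subsection{The trial state}

We divide momentum space by a sphere, and take its radius as the unit of momentum. Modes with $p\le1$ are called low and those with $k>1$ high, and $\int_<$ and $\int_>$ are the corresponding parts of $\int_k$. Quasiparticles are defined by
\begin{equation}
c_{k\uparrow}=u_k\alpha_k+v_k\beta^\dagger_{-k},\qquad
c_{k\downarrow}=u_k\beta_k-v_k\alpha^\dagger_{-k},\qquad u_k=\sqrt{1-v_k^2}.
\end{equation}
Their vacuum is $\Phi_{\rm BCS}$. On the low modes, $v_p\in[0,1]$ is any continuous radial function. On the high modes we take
\begin{equation}
v_k/u_k=\Delta\theta_k/x_k,\qquad x_k=k^2-\nu ,
\end{equation}
where $\Delta\ge0$, and $\nu=2\mu<1$ is twice the chemical potential. We introduce a low and a high pair operator,
\begin{gather}
A_P^\dagger=\sum_{p+p'=P}^{\rm low}\theta_{pp'}v_pv_{p'}\,\beta^\dagger_{p'}\alpha^\dagger_p,
\qquad
D_P^\dagger=\sum_{k+k'=P}^{\rm high}t_{kk'}\,\alpha^\dagger_k\beta^\dagger_{k'},\\
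t_{kk'}=\frac{\theta_{kk'}u_ku_{k'}}{Q},\qquad Q=\frac{k^2+k'^2}{2},
\end{gather}
and set $t_{kk'}=0$ unless both momenta are high. The trial state is
\begin{equation}
\Psi=\frac{e^T\Phi_{\rm BCS}}{\|e^T\Phi_{\rm BCS}\|},\qquad
T=\frac\lambda\V\sum_PD_P^\dagger A^\dagger_{-P},\qquad\lambda\ge0 .
\end{equation}
It has zero total momentum and involves finitely many modes. Since $T$ is even and contains only creation operators,
\begin{equation}
\alpha_k\Psi=[\alpha_k,T]\,\Psi .
\label{eq:SD}
\end{equation}
This identity will spare us from computing the normalization.

The operator $T$ is invariant under $\alpha\leftrightarrow\beta$ and under inversion. Hence $n_k=\av{\alpha_k^\dagger\alpha_k}=\av{\beta_k^\dagger\beta_k}=n_{-k}$. In each term of $\Psi$ the numbers of low $\alpha$, low $\beta$, high $\alpha$ and high $\beta$ quasiparticles are equal. An operator that changes these four numbers by unequal amounts therefore has zero mean, and
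\begin{equation}
\rho\equiv\int_<n_p=\int_>n_k\le\tfrac13+o(1).
\label{eq:rho}
\end{equation}
It also follows that $N_\uparrow=N_\downarrow$, and that both species have the momentum distribution $v_k^2+(u_k^2-v_k^2)n_k$. Thus $\av H$ does not depend on the mass ratio.

\subsection{The energy}

We apply the inequality $-gB^\dagger B\le-X^\dagger B-B^\dagger X+X^\dagger X/g$ to each $B_P$, with
\begin{equation}
X_P=\V\Delta\,\delta_{P0}+\lambda A^\dagger_{-P}.
\end{equation}
The selection rule gives $\av{A_0}=0$ and $\av{B_0}=\sum_k\theta_ku_kv_k(1-2n_k)$. Only two parts of $B_P$ contribute to $\av{A_{-P}B_P}$. One creates two low quasiparticles and equals $A^\dagger_{-P}$. The other destroys two high quasiparticles and equals $G_P=\sum_{k+k'=P}Q\,t_{kk'}\beta_{k'}\alpha_k$.

The contribution of $G_P$ is known exactly. The operator $H_>=\frac12\sum_{k>1}k^2(\alpha_k^\dagger\alpha_k+\beta_k^\dagger\beta_k)$ satisfies $[H_>,D_P^\dagger]=G_P^\dagger$ and $H_>\Psi=[H_>,T]\Psi$. Therefore
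\begin{equation}
\frac{\lambda}{\V^2}\sum_P\av{A_{-P}G_P}=\frac{\av{H_>}}\V=\int_>k^2n_k .
\end{equation}
Writing $m(P)=\av{A_PA_P^\dagger}/\V$ and collecting terms, we find for the grand potential
\begin{equation}
\omega\equiv\frac{\av{H-\mu N}}\V\le\Omega_0+\int_k\varepsilon_kn_k-2\int_>k^2n_k+\Big(\frac{\lambda^2}g-2\lambda\Big)\int_Pm(P)+o(1).
\label{eq:energy}
\end{equation}
Here $\varepsilon_k=(k^2-\nu)(u_k^2-v_k^2)+4\Delta\theta_ku_kv_k$. On the high modes $\varepsilon_k\le x_k+2\Delta^2/x_k$. On the low modes we replace $\theta_p$ by 1 in $\varepsilon_p$, at a cost $o(1)$.

The constant $\Omega_0$ comes from $\int_k[(k^2-\nu)v_k^2-2\Delta\theta_ku_kv_k]+\Delta^2/g$. For $k>1$ the bracket equals $-\Delta^2\theta_k^2u_k^2/x_k$, which is at most $-\Delta^2\theta_k^2/x_k+\Delta^4/x_k^3$. We may therefore take
\begin{equation}
\Omega_0=\int_0^1\big[(p^2-\nu)v_p^2-2\Delta u_pv_p\big]p^2dp+\Delta^2\Big(1-\frac\pi{2a}\Big)
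+\int_1^\infty\Big(\frac{\Delta^4k^2}{x_k^3}-\frac{\nu\Delta^2}{x_k}\Big)dk .
\label{eq:Omega0}
\end{equation}

The term $\lambda^2/g$ in Eq.~(\ref{eq:energy}) diverges with $K$, and must be cancelled by a sharp lower bound on the high occupation numbers. We also need an upper bound on the low ones. Both follow from two general relations.

\subsection{Two operator relations}

The first is an identity for the anticommutator of cubic operators. Such anticommutators are familiar from representability conditions~\cite{Erdahl} and from lower bounds for dilute gases~\cite{GHNS2}. Let $C_i^\dagger=\sum_{k+k'=P_i}f_{kk'}\alpha_k^\dagger\beta_{k'}^\dagger$, with $f$ real and symmetric and the $P_i$ distinct. Let $F_i=\sum_{k+k'=P_i}f_{kk'}^2$. Then
\begin{equation}
[C_i,C_j^\dagger]=\delta_{ij}F_i-\sum_{\gamma=\alpha,\beta}\sum_kf_{k,P_i-k}\,f_{k,P_j-k}\,\gamma^\dagger_{P_j-k}\gamma_{P_i-k}.
\label{eq:comm}
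\end{equation}
Take $Z^\dagger=\sum_iy_i\beta_i^\dagger C_i^\dagger$, where the $y_i$ are real and the $\beta_i$ are distinct modes that occur in no $C_j$. Anticommuting them gives $\{Z,Z^\dagger\}=\sum_iy_i^2C_iC_i^\dagger-\sum_{ij}y_iy_j\beta_j^\dagger\beta_i[C_i,C_j^\dagger]$, that is,
\begin{gather}
ZZ^\dagger+Z^\dagger Z=\sum_iy_i^2\big(C_iC_i^\dagger-F_i\,\beta_i^\dagger\beta_i\big)+\sum_{\gamma,k}\Xi_{\gamma k}^\dagger\Xi_{\gamma k},
\label{eq:anti}\\
\Xi_{\gamma k}=\sum_iy_i\,f_{k,P_i-k}\,\gamma_{P_i-k}\,\beta_i .\nonumber
\end{gather}

The second is a form of the Pauli principle. Let each of $\gamma^1,\dots,\gamma^j$ be $\alpha$ or $\beta$, and let
\[
O_P=\sum_{k_1+\dots+k_j=P}w\;\phi_1(k_1)\cdots\phi_j(k_j)\;\gamma^1_{k_1}\cdots\gamma^j_{k_j}.
\]
Suppose that $w$ is a superposition of products $w_0(P)w_1(k_1)\cdots w_j(k_j)$ with $|w_i|\le1$, and that the coefficients have total absolute weight $\Gamma$. Then
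\begin{equation}
\frac1{\V^j}\sum_P\|O_P\Psi\|^2\le\Gamma^2\,\prod_{i<j}\Big(\int_k|\phi_i|^2\Big)\int_k|\phi_j|^2n_k .
\label{eq:pauli}
\end{equation}
By the triangle inequality it suffices to prove this for one product. We may then drop $w_0$ and absorb the other factors into the $\phi_i$. The vectors $O_P\Psi$ are orthogonal, so the left side equals $\|\gamma^1(\phi_1)\cdots\gamma^j(\phi_j)\Psi\|^2$, with $\gamma(\phi)=\V^{-1/2}\sum_k\phi(k)\gamma_k$. Equation~(\ref{eq:pauli}) follows from $\|\gamma(\phi)\|^2=\int_k|\phi|^2$ and $\|\gamma(\phi)\Psi\|^2=\int_k|\phi|^2n_k$.

Our kernels have the required form. The factor $\theta_{kk'}$ is an average of plane waves, so it has weight one. For $0\le s<1$, the Fourier transform of $e^{sy}/\cosh y$, with $y=\ln(k/k')$, gives
\begin{equation}
\frac1Q=\frac1{k^{1+s}\,k'^{\,1-s}}\int_{-\infty}^\infty\frac{(k/k')^{i\tau}\,d\tau}{2\cosh[\pi(\tau+is)/2]} .
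\label{eq:mellin}
\end{equation}
With $z=\sinh(\pi\tau/2)$ and the Cauchy--Schwarz inequality, the weight of this integral is
\begin{equation}
\Gamma_s=\frac1\pi\int_{-\infty}^\infty\frac{dz}{\sqrt{(z^2+1)\,(z^2+\cos^2(\pi s/2))}}\le\frac1{\sqrt{\cos(\pi s/2)}} .
\end{equation}
We will use $s=0$ and $s=3/4$.

\section{The BCS-BEC crossover}

We now derive a bound on $\omega$ at any scattering length. It contains one more parameter $b\ge0$. We define
\begin{gather}
M=\int_0^1v_p^2\,p^2dp,\qquad
\kappa=2\Delta^2\int_1^\infty\Big(\frac1{x_k^2}+\frac1{k^2x_k}\Big)dk+\frac23\lambda^2M^2,\\
\ell(P)=1+b+\kappa-\frac\pi{2a}+(1-b)\Big(\frac P4-\frac{P^3}{16}\Big)+\frac{P^2}6+\frac{P^4}{60},\\
h(P)=2\lambda-\lambda^2\ell(P).
\end{gather}
Let $\bar\ell$ be the average of $\ell(|p+p'|)$ over low momenta with weight $v_p^2v_{p'}^2$. Choose a continuous function $W$ on $[0,1]$ and a constant $W_0\le\min W$, with
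\begin{equation}
W(p)\ge\varepsilon_p+2h(0)Mv_p^2,\qquad\text{and set}\quad Y=\int_0^1v_p^2\,[W(p)-W_0]\,p^2dp .
\end{equation}
Suppose that
\begin{enumerate}
\item $b+2\Delta^2/(1-\nu)+2\lambda^2M^2\le1$;
\item $h(P)\ge0$ for $0\le P\le2$;
\item $W_0+6\lambda^2Y\le\nu+b$.
\end{enumerate}
We will prove that
\begin{equation}
\omega\le\Omega_0-2\lambda M^2+\lambda^2M^2\Big(\bar\ell+\frac YM\Big)+o(1).
\label{eq:bound}
\end{equation}
The quantities $\rho$ and $\int_Pm$ are bounded uniformly in $L$ and $K$, by Eqs.~(\ref{eq:rho}), (\ref{eq:comm}) and (\ref{eq:pauli}). Uniform $o(1)$ changes in their coefficients therefore cost only $o(1)$. Note also that $m(P)=m(-P)$, and that $m(P)=0$ for $P>2$.

\subsection{High momenta}

Define the weight
\begin{equation}
\sigma_k=k^2-b-\delta_k,\qquad\delta_k=\frac{2\Delta^2}{x_k}+\frac{2\lambda^2M^2}{k^2}.
\end{equation}
By (i), $0\le\sigma_k\le k^2$ for $k>1$. Equation~(\ref{eq:SD}) gives
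\begin{equation}
n_k=\frac{\lambda^2}{\V^2}\av{Z_kZ_k^\dagger},\qquad Z_k^\dagger=\sum_{k'}t_{kk'}\,\beta^\dagger_{k'}A^\dagger_{-k-k'} .
\end{equation}
We insert Eq.~(\ref{eq:anti}), discard the positive terms $\Xi^\dagger\Xi$, and integrate with the weight $\sigma_k$. Three contributions remain.

The terms $CC^\dagger$ give $\lambda^2\int_PS(P)m(P)$, where $S(P)=\int_k\sigma_kt_{k,P-k}^2$. The terms $F\beta^\dagger\beta$ subtract at most $\lambda^2M^2\int_>n_k/k^2+o(1)$, because $\sigma_kt_{kk'}^2\le1/k'^2$ and the sum of $F$ over all pair momenta is at most $(\sum_{p\le1}v_p^2)^2$. The term $Z_k^\dagger Z_k$ subtracts at most the same amount. To see this, note that $Z_k$ removes total momentum $-k$, and apply Eq.~(\ref{eq:pauli}) to $\sqrt{\sigma_k}Z_k$ with $s=0$, $\phi_1=\phi_2=v$ on the low modes, and $\phi_3=1/k'$ on the high modes. Thus
\begin{equation}
\int_>\Big(\sigma_k+\frac{2\lambda^2M^2}{k^2}\Big)n_k\ge\lambda^2\int_PS(P)m(P)-o(1).
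\end{equation}
We chose $\sigma_k$ so that $\varepsilon_k-2k^2\le-\sigma_k-2\lambda^2M^2/k^2-(\nu+b)$. It follows that
\begin{equation}
\int_>(\varepsilon_k-2k^2)\,n_k\le-\lambda^2\int_PS(P)m(P)-(\nu+b)\rho+o(1).
\label{eq:high}
\end{equation}

\subsection{The zero-range limit}

We next show that, uniformly for $P\le2$,
\begin{equation}
\frac1g-S(P)\le\ell(P)+o(1).
\label{eq:loop}
\end{equation}
Symmetrize $S$ in $k$ and $k'=P-k$. Since $u_k^2u_{k'}^2\ge1-v_k^2-v_{k'}^2$,
\begin{equation}
u_k^2u_{k'}^2\,\frac{\sigma_k+\sigma_{k'}}{2Q^2}\ge\frac1Q-\frac b{Q^2}-\frac{\delta_k+\delta_{k'}}{2Q^2}-\frac{\Delta^2}Q\Big(\frac1{x_k^2}+\frac1{x_{k'}^2}\Big).
\end{equation}
For a nonnegative decreasing function $\eta$ and $j=1,2$, convexity and Chebyshev's sum inequality give $(\eta_k+\eta_{k'})/Q^j\le\eta_k/k^{2j}+\eta_{k'}/k'^{2j}$. The last two terms therefore lower $S$ by at most $\kappa+o(1)$.

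Write $q=(k-k')/2$, so that $Q=q^2+P^2/4$. Subtract $\theta(q/K)^2/(1+q^2)$ from the summand of the first term, and from the integrand $\theta(q/K)^2/q^2$ of $1/g$. The fourth derivatives of the subtracted function are integrable uniformly in $K\ge1$. By Poisson summation, its sum and its integral differ by $O(L^{-4})$. What remains is $O(q^{-4})$ at large $q$, so the limits can be taken in any order. We obtain $1/g-S\le U_1+bJ_1+\kappa-\pi/2a+o(1)$, where
\begin{equation}
U_\Lambda=\int\frac{d^3q}{4\pi}\Big(\frac1{q^2}-\frac{\chi_\Lambda}Q\Big),\qquad
J_\Lambda=\int\frac{d^3q}{4\pi}\,\frac{\chi_\Lambda}{Q^2},
\end{equation}
and $\chi_\Lambda$ is the indicator function of $k,k'>\Lambda$.

In bipolar coordinates the measure is $kk'\,dk\,dk'/2P$. For $\Lambda\ge1$ and $y=P/\Lambda$ this gives
\begin{equation}
\frac{\partial U_\Lambda}{\partial\Lambda}=\frac{\ln(1+y+y^2/2)}y=1-\frac1y\int_0^y\frac{(z^2/2)\,dz}{1+z+z^2/2},
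\qquad
-\frac{\partial J_\Lambda}{\partial\Lambda}=\frac{1+y/2}{\Lambda^2(1+y+y^2/2)} .
\end{equation}
For large $\Lambda$ the boundary of the excluded region is $q=\Lambda+P|\cos\vartheta|/2+O(1/\Lambda)$, where $\vartheta$ is the angle between $q$ and $P$. Hence $U_\Lambda-\Lambda\to P/4$, while $J_\Lambda\to0$. We integrate from $\Lambda=1$ to infinity, using $(1+z+z^2/2)^{-1}\le1-z+z^2/2$, and find
\begin{equation}
U_1\le1+\frac P4+\frac{P^2}6-\frac{P^3}{16}+\frac{P^4}{60},\qquad J_1\le1-\frac P4+\frac{P^3}{16}.
\end{equation}
This proves Eq.~(\ref{eq:loop}).

\subsection{Low momenta}

For $p\le1$, Eq.~(\ref{eq:SD}) gives
\begin{equation}
n_p=\frac{\lambda^2v_p^2}{\V^2}\av{Z_pZ_p^\dagger},\qquad Z_p^\dagger=\sum_{p'\le1}\theta_{pp'}v_{p'}\,\beta^\dagger_{p'}D^\dagger_{-p-p'} .
\end{equation}
This time we discard $Z^\dagger Z$ and $F\beta^\dagger\beta$ in Eq.~(\ref{eq:anti}). We also use $DD^\dagger\le F+D^\dagger D$, which follows from Eq.~(\ref{eq:comm}). Again three contributions remain.

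First, $Q\ge kk'$ and the Cauchy--Schwarz inequality give $F/\V\le\int_>k^{-4}=1+o(1)$. Second, we apply Eq.~(\ref{eq:pauli}) to $D_P$ with $s=3/4$, $\phi_1=k^{-7/4}$ and $\phi_2=k'^{-1/4}\le1$:
\begin{equation}
\frac1{\V^2}\sum_P\av{D_P^\dagger D_P}\le\frac{2+o(1)}{\cos(3\pi/8)}\,\rho\le5.23\,\rho+o(1).
\end{equation}
Third, $\Xi_{\gamma k}$ removes total momentum $-p-k$. Equation~(\ref{eq:pauli}) with $s=0$ bounds $\V^{-2}\sum_k\|\Xi_{\gamma k}\Psi\|^2$ by $M\rho+o(1)$ for each of the two choices of $\gamma$. Since $2M\le2/3$, the three contributions give, uniformly in $p$,
\begin{equation}
n_p\le\lambda^2v_p^2\,(M+6\rho)+o(1).
\label{eq:low}
\end{equation}

We can now finish the proof. Equations~(\ref{eq:energy}), (\ref{eq:high}) and (\ref{eq:loop}) combine to
\begin{equation}
\omega\le\Omega_0-\int_Ph(P)m(P)+\int_<\varepsilon_pn_p-(\nu+b)\rho+o(1).
\end{equation}
By Eq.~(\ref{eq:comm}), $m(P)\ge\int_p\theta_{pp'}^2v_p^2v_{p'}^2(1-n_p-n_{p'})$, where $p$ and $p'=P-p$ are both low. On $[0,2]$ we have $0\le h(P)\le h(0)$, by (ii) and $b\le1$. Therefore
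\begin{equation}
\omega\le\Omega_0-M^2(2\lambda-\lambda^2\bar\ell)+\int_<W(p)\,n_p-(\nu+b)\rho+o(1).
\end{equation}
Since $W\ge W_0$, Eq.~(\ref{eq:low}) gives $\int_<Wn_p\le\lambda^2MY+(W_0+6\lambda^2Y)\rho+o(1)$. By (iii), the total coefficient of the unknown density $\rho$ is not positive, and Eq.~(\ref{eq:bound}) follows.

\subsection{Two consequences}

For weak attraction take $\Delta=\nu=b=0$, $v_p=1$ and $\lambda=2|a|/\pi$. The state then has $k_F=1$, with $\Omega_0=1/5$ and $M=1/3$. We choose $W=-p^2+2h(0)/3$ and $W_0=W(1)$. Conditions (i)--(iii) hold for small $|a|$, and
\begin{equation}
\frac{E}{NE_{FG}}\le1-\frac{10}{9\pi}k_F|a|+O(k_F^2a^2).
\end{equation}
This is the exact first-order shift~\cite{Huang}, which the zero-range BCS state misses.

Next fix any $a$ and $\mu$ for which the BCS gap is nonzero. Use the BCS values of $\Delta$ and $v_p$, and place the dividing sphere at a large physical momentum $\Lambda$. In our units $\nu,\Delta=O(\Lambda^{-2})$ and $1/a=O(\Lambda^{-1})$, while $\Lambda^3M$ tends to a positive constant. For $k>1$ the BCS integrand is at least $-\Delta^2/x_k$, so $\Omega_0\le\Omega_{\rm BCS}+O(\Lambda^{-8})$.

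Choose $\lambda=b=1/2$, $W=\varepsilon_p+2h(0)Mv_p^2$ and $W_0=0$. For large $\Lambda$ we have $\ell<2.6$ on $[0,2]$ and $Y=O(\Lambda^{-4})$, so (i)--(iii) hold. Equation~(\ref{eq:bound}) then gives $\omega\le\Omega_{\rm BCS}-M^2/4+o(1)$. The BCS grand potential is thus too high by an extensive amount at every point of the crossover.

\section{The unitary limit and the Bertsch parameter}

We set $1/a=0$ and choose
\begin{equation}
\nu=0.18,\qquad\Delta=0.12,\qquad\lambda=2/3,\qquad b=0.127 .
\end{equation}
On the low modes we use a BCS profile with a shifted chemical potential, $\nu_1=0.275$:
\begin{equation}
v_p^2=\frac12\Big(1-\frac{p^2-\nu_1}R\Big),\qquad u_pv_p=\frac\Delta R,\qquad R(p)=\sqrt{(p^2-\nu_1)^2+4\Delta^2}.
\end{equation}

The integrals we need reduce to $I_j=\int_0^1p^{2j}dp/R$. Put $r=(\nu_1^2+4\Delta^2)^{1/2}=0.365$. For $p\ge1$ we have $1/R=\sum_ne_np^{-2n-2}$, where $e_n=r^nP_n(\nu_1/r)$ and $P_n$ is a Legendre polynomial. Subtracting this region from the integrals over the half line gives
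\begin{equation}
I_0=\frac{\mathsf K}{\sqrt r}-\sum_{n\ge0}\frac{e_n}{2n+1},\qquad
I_1=1+\sqrt r\,(\mathsf K-2\mathsf E)-\sum_{n\ge1}\frac{e_n}{2n-1}.
\end{equation}
Here $\mathsf K=2.4800253$ and $\mathsf E=1.1232949$ are the complete elliptic integrals of parameter $(1+\nu_1/r)/2=64/73$. Through $n=12$ the two sums are $1.0996344$ and $0.2887840$. Their remainders are below $2\times10^{-7}$, because $|P_n|\le1$. Integrating the derivatives of $pR$ and $p^3R$ gives
\begin{equation}
3I_2=R(1)+4\nu_1I_1-r^2I_0,\qquad5I_3=R(1)+8\nu_1I_2-3r^2I_1 .
\end{equation}
We find $I_0=3.005333$, $I_1=0.852247$, $I_2=0.433593$ and $I_3=0.275395$. With errors below $10^{-6}$,
\begin{align}
M&=\tfrac16-\tfrac12(I_2-\nu_1I_1)=0.067054,\nonumber\\
M_2\equiv\int_0^1v_p^2\,p^4dp&=\tfrac1{10}-\tfrac12(I_3-\nu_1I_2)=0.021922,\\
M_{uv}\equiv\int_0^1u_pv_p\,p^2dp&=\Delta I_1=0.102270.\nonumber
\end{align}
The integrals over $k>1$ follow by expanding in $\nu/k^2$:
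\begin{equation}
\int_1^\infty\frac{\nu\,dk}{x_k}=0.192141,\quad
\int_1^\infty\frac{k^2dk}{x_k^3}=0.4774,\quad
\int_1^\infty\Big(\frac1{x_k^2}+\frac1{k^2x_k}\Big)dk=0.7971 .
\end{equation}
These values give
\begin{equation}
\Omega_0<-0.002958,\qquad0.0242<\kappa<0.0243,\qquad h(0)<0.822 .
\end{equation}
The left side of condition (i) is below $0.17$.

To check (iii), note that $\varepsilon_p=R+0.095\,(1-2v_p^2)$ and $2h(0)M<0.1103$. We may therefore take
\begin{equation}
W=R+0.095-0.0797\,v_p^2 .
\end{equation}
With $z=1-2v_p^2$ we have $R=2\Delta/\sqrt{1-z^2}\ge0.24+0.12z^2$. Hence
\begin{equation}
W\ge0.29515+0.03985\,z+0.12\,z^2>0.2918\equiv W_0 .
\end{equation}
To bound $Y$ we use the identity $v_p^2R=2\Delta u_pv_p-(p^2-\nu_1)v_p^2$. We also use Bessel's inequality for the orthogonal functions $1$ and $p^2-3/5$, which gives
\begin{equation}
\int_0^1v_p^4\,p^2dp\ge3M^2+\frac{175}4\Big(\frac35M-M_2\Big)^2>0.0281 .
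\end{equation}
It follows that
\begin{equation}
Y<2\Delta M_{uv}-M_2+(\nu_1+0.095-W_0)M-0.0797\times0.0281<0.00563 .
\end{equation}
Thus $W_0+6\lambda^2Y<0.3069<\nu+b$, which is (iii). Also $Y/M<0.0840$.

For (ii) and $\bar\ell$, regard $\ell$ as a function of $P^2\in[0,4]$. Its second derivative is
\[
\frac1{30}-(1-b)\Big(\frac1{16P^3}+\frac3{64P}\Big),
\]
which is increasing, so $\ell$ is first concave and then convex. The mean of $P^2$ is $2M_2/M=0.6538\ldots$, and it lies in the concave part. The tangent at this point has value $1.4150\ldots$ and slope $0.257\ldots$. At $P^2=4$ the tangent equals $2.27\ldots$, while $\ell=2.08\ldots$. The tangent therefore lies above $\ell$ on the whole interval. This gives $\ell<3=2/\lambda$, which is (ii), and $\bar\ell<1.4151$.

We now have $\bar\ell+Y/M<3/2$, and Eq.~(\ref{eq:bound}) yields
\begin{equation}
\limsup\omega\le\Omega_0-\tfrac23M^2<-0.002958-0.002997=-0.005955 .
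\end{equation}
On the other hand, for $\xi_*=0.456$ and every $k_F$,
\begin{equation}
\xi_*\frac{k_F^5}5-\nu\frac{k_F^3}3\ge-\frac2{15}\,\nu^{5/2}\xi_*^{-3/2}>-0.005953 .
\end{equation}
Since $\av H/\V=\omega+\nu k_F^3/3$, we conclude that $\av H/\V<\xi_*k_F^5/5$ for all large $L$ and $K$. Finally, $k_F^3/3=\int_k[v_k^2+(u_k^2-v_k^2)n_k]$ lies between $\int_k\min(u_k^2,v_k^2)$ and $\int_kv_k^2+2\rho$. The density therefore stays bounded away from zero and infinity. This proves Eq.~(\ref{eq:main}).

\section{Conclusions}

We have proved that the Bertsch parameter is at most $0.456$ for equal and unequal masses, lowering the analytic bound from the BCS value $0.5906$. The general inequality~(\ref{eq:bound}) improves on BCS theory throughout the crossover and is exact to first order at weak coupling. It holds directly in the thermodynamic limit, because each correction to the independent-pair energy is either explicit or proportional to the quasiparticle density.

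A gap of about $0.09$ remains between our bound and the accepted value. Our state contains only quartets with two low and two high momenta. Natural next steps are to remove this restriction and to include the long-range phonon correlations discussed in Ref.~\cite{Gandolfi}.

\end{document}
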